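\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\be}{\mathbf e}

\title[Hypercube decompositions and pattern avoidance]{Hypercube Decompositions, Pattern Avoidance, and the BBDVW Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 05E14 (primary), 14M15, 20F55 (secondary)}
\keywords{Bruhat order, Symmetric groups, Hypercube decompositions, Kazhdan--Lusztig polynomials, Hyperbolic localization}

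\begin{document}

\begin{abstract}
Blundell, Buesing, Davies, Veli\v{c}kovi\'c, and Williamson conjectured that every hypercube decomposition of a Bruhat interval $[x,y]$ in a symmetric group computes the Kazhdan--Lusztig polynomial $P_{x,y}$. We prove this, together with their accompanying positivity conjecture, whenever $x$ avoids $123$ or $y$ avoids $3412$. The other endpoint and the decomposition are arbitrary. For the remaining pairs $(x,y)$, the conjecture is left open.
\end{abstract}

\maketitle

\section{Introduction}

Hypercube decompositions were introduced in \cite{BBDVW,Nature} as a way to compute Kazhdan--Lusztig polynomials of symmetric groups from the unlabelled Bruhat graph. A hypercube decomposition $J$ of an interval $[x,y]$ gives rise to two polynomials, the inductive piece $I_{x,y,J}$ and the hypercube piece $Q_{x,y,J}$, both built from Kazhdan--Lusztig polynomials of shorter intervals. Their sum should be a polynomial $\partial P_{x,y}$ that determines $P_{x,y}$ (see Section~\ref{prel} for the definitions).

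\begin{conj}[{BBDVW, \cite[Conjecture~3.8]{BBDVW}}]\label{conj}
Let $x<y$ in $S_n$. For every hypercube decomposition $J$ of $[x,y]$, we have
\[
\partial P_{x,y}=I_{x,y,J}+Q_{x,y,J}.
\]
\end{conj}

\noindent
The same authors also conjecture that the polynomials $\gamma_v$ entering the inductive piece have nonnegative coefficients.

Conjecture~\ref{conj} was checked for $n\le 7$ and proved for one standard decomposition of each interval in \cite{BBDVW}; see also \cite{GW}. Barkley and Gaetz proved it for the intervals starting from the identity \cite{BG2}. Related recursions for $R$-polynomials are studied in \cite{BG1,BM,EM,Z}. The conjecture implies the Combinatorial Invariance Conjecture in type $A$, of which a proof for all Coxeter groups has recently been announced \cite{O}. Invariance, however, does not say that a given recursion is correct, and we make no use of it.

The proof for the standard decomposition in \cite{BBDVW} rests on a one-parameter subgroup of the diagonal torus that fixes $J$ and moves all the edges leaving $J$ in the same direction. The arguments in \cite{BG1,BG2} use a reflection order in a similar way. For an arbitrary decomposition, no such subgroup need exist, even in $S_4$ (see Remark~\ref{example}).

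In this work, we prove Conjecture~\ref{conj} and the positivity of the $\gamma_v$ for all hypercube decompositions of $[x,y]$ in each of the following two cases:
\begin{itemize}
\item $x$ avoids $123$, and $y$ is arbitrary;
\item $y$ avoids $3412$ (i.e., $y$ is covexillary), and $x$ is arbitrary.
\end{itemize}
In particular, the conjecture holds as soon as one of the two endpoints has at most one ascent. To our knowledge, these are the first infinite families, beyond the lower intervals, for which the literature treats all decompositions with no restriction on the second endpoint. We do not prove the conjecture when $x$ contains $123$ and $y$ contains $3412$.

Our method is to replace the missing subgroup by an action that does not come from the general linear group. The slice to the Schubert variety of $y$ at $x$ has one coordinate for each edge leaving $x$. We show that the axioms of a hypercube decomposition force the slice to be stable under scaling the coordinates of the edges that leave $J$. This action need not preserve the Schubert stratification. Nevertheless, it preserves the intersection cohomology complex, and so Braden's hyperbolic localization \cite{Br} applies.

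The paper is organized as follows. Section~\ref{prel} fixes the notation and recalls the results we need. Section~\ref{arbitrary} derives some combinatorial properties of hypercube decompositions of arbitrary intervals. From Section~\ref{coordinates} on, we assume one of the two avoidance conditions. In Section~\ref{coordinates}, we introduce the coordinates and locate $J$ in them. Sections~\ref{case1} and~\ref{case2} treat the two cases in turn. Finally, Section~\ref{main} contains the main results.

\section{Preliminaries}\label{prel}

We refer to \cite{BB} for the Bruhat order and for the polynomials $R_{v,w}$ and $P_{v,w}$. We write $\ell(v,w)=\ell(w)-\ell(v)$ and $\overline{p}(q)=p(q^{-1})$. Recall that
\begin{equation}\label{KL}
q^{\ell(x,w)}\overline{P_{x,w}}=\sum_{x\le v\le w}R_{x,v}P_{v,w}.
\end{equation}

The \emph{Bruhat graph} of $S_n$ has an edge $v\to vt$ whenever $t$ is a transposition and $\ell(vt)>\ell(v)$. Given a set $Y$ of edges leaving $v$, a \emph{hypercube spanned by $Y$} is an injective map $\theta$ from the subsets of $Y$ to $S_n$ such that $\theta(\emptyset)=v$, the element $\theta(\{e\})$ is the head of $e$, and $\theta(Y')\to\theta(Y'\cup\{e\})$ whenever $e\notin Y'$. If $|Y|=2$, we call it a \emph{diamond}.

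A diamond lies in a coset of the subgroup generated by its two bottom transpositions. If these are disjoint, then its top is obtained by applying both. Hence, a hypercube lies in a coset of the subgroup generated by its bottom transpositions. If these are pairwise disjoint, then its vertices are obtained by applying their partial products.

\begin{defn}[\cite{BBDVW}]
A \emph{hypercube decomposition} of $[x,y]$ is a subinterval $J=[x,z]$, with $z<y$, satisfying the following conditions.
\begin{enumerate}
\item[(H1)] If three vertices of a diamond in $[x,y]$ belong to $J$, then so does the fourth.
\item[(H2)] Let $v\in J$, and let $Y$ be a set of edges leaving $v$ whose heads are pairwise incomparable elements of $[x,y]\setminus J$. Then $Y$ spans exactly one hypercube in $[x,y]$.
\end{enumerate}
\end{defn}

Let $E$ be the set of edges from $x$ to $[x,y]\setminus J$, ordered by comparing heads. For $Y\subseteq E$, let $\theta(Y)$ be the top of the hypercube spanned by the maximal elements of $Y$. Define $\gamma_v\in\mathbb Z[q]$, for $x<v\le z$, by
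\[
P_{w,y}=\sum_{w\le v\le z}\gamma_vP_{w,v}\qquad\text{for all }x<w\le z.
\]
The polynomials in Conjecture~\ref{conj} are
\[
\partial P_{x,w}=\frac{q^{\ell(x,w)}\overline{P_{x,w}}-P_{x,w}}{q-1},
\qquad
I_{x,y,J}=\sum_{x<v\le z}\gamma_v\,\partial P_{x,v},
\]
\[
Q_{x,y,J}=q^{\ell(x,y)-1}\sum_{\emptyset\ne Y\subseteq E}(q^{-1}-1)^{|Y|-1}\,\overline{P_{\theta(Y),y}}.
\]
It is convenient to restate the conjecture in terms of $R$-polynomials, as is also done in \cite{BG2}. Set
\[
L=\sum_{v\in J}R_{x,v}P_{v,y},\qquad H=\sum_{Y\subseteq E}(q-1)^{|Y|}P_{\theta(Y),y}.
\]

\begin{lem}\label{reform}
Conjecture~\ref{conj} holds for $J$ if and only if $H=q^{\ell(x,y)}\overline{L}$.
\end{lem}
\begin{proof}
By \eqref{KL} and the definition of the $\gamma_v$, we have $(q-1)I_{x,y,J}=L-P_{x,y}$. Moreover, $(q-1)Q_{x,y,J}=q^{\ell(x,y)}(\overline{P_{x,y}}-\overline H)$. Hence, the conjecture reads $L=q^{\ell(x,y)}\overline H$.
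\end{proof}

A \emph{point} of $x$ is a pair $a=(a_1,a_2)$ with $a_2=x(a_1)$. We write $a<b$ if $a_1<b_1$ and $a_2<b_2$. A \emph{cell} is a pair $\kappa=(k,l)$ with $1\le k,l<n$, and cells are ordered componentwise. We use the following notation:
\[
\begin{array}{ll}
\SW(\kappa) & \text{the points $a$ with $a_1\le k$ and $a_2\le l$,}\\
\NW(\kappa) & \text{the points $a$ with $a_1\le k$ and $a_2>l$,}\\
\SE(\kappa) & \text{the points $a$ with $a_1>k$ and $a_2\le l$,}\\
\NE(\kappa) & \text{the points $a$ with $a_1>k$ and $a_2>l$,}\\
r_w(\kappa) & \text{the number of $i\le k$ with $w(i)\le l$,}\\
\delta_w & \text{the function $r_x-r_w$,}\\
ab & \text{a \emph{pair}, i.e., two points with $a<b$,}\\
t_{ab} & \text{the transposition $(a_1,b_1)$,}\\
\square_{ab} & \text{the set of cells $\kappa$ with $a\in\SW(\kappa)$ and $b\in\NE(\kappa)$.}
\end{array}
\]
We have $v\le w$ if and only if $\delta_v\le\delta_w$. We identify the pair $ab$ with the edge $x\to xt_{ab}$, and note that $\delta_{xt_{ab}}$ is the indicator function of $\square_{ab}$. When we permute only some of the points, we denote the resulting permutations by their patterns; this preserves the edges of the Bruhat graph.

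A cell $(k,l)$ is \emph{coessential} for $y$ if $y(k)\le l<y(k+1)$ and $y^{-1}(l)\le k<y^{-1}(l+1)$.

\begin{prop}[\cite{F}]\label{fulton}
We have $w\le y$ if and only if $r_w(\kappa)\ge r_y(\kappa)$ for every coessential cell $\kappa$. The permutation $y$ avoids $3412$ if and only if its coessential cells form a chain.
\end{prop}

We work over $\overline{\mathbb F}_p$, for a prime $p>n$. The Schubert cell $\Omega_w$ consists of the flags $F_\bullet$ such that $F_k$ meets the span of the first $l$ standard basis vectors in dimension $r_w(k,l)$, for all $k,l$. Let $N$ be the opposite Schubert cell of $x$, and set $X_w=\overline{\Omega_w}\cap N$ and $X=X_y$. The following facts are standard \cite{KL1,KL2,D}.
\begin{itemize}
\item For $w\ge x$, the variety $\Omega_w\cap N$ is smooth and irreducible of dimension $\ell(x,w)$, and has $R_{x,w}(q)$ points over $\mathbb F_q$.
\item Let $\mathcal K$ be the intersection cohomology complex of $X$, normalized so that it sits in degree $0$ on the smooth locus. Its cohomology sheaves are geometrically constant on each $\Omega_w\cap N$, where the stalks have Poincar\'e polynomial $P_{w,y}(q)$ (with $q$ in degree $2$) and Frobenius trace $P_{w,y}(q)$.
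\end{itemize}

We need the following special cases of Braden's results, in their version for mixed sheaves.

\begin{thm}[\cite{Br}]\label{braden}
Let $\mathbb G_m$ act linearly on a vector space $V$ over $\mathbb F_p$. Let $\mathcal K$ be the intersection cohomology complex of a stable closed irreducible subvariety.
\begin{enumerate}
\item If $V=V^+\oplus V^-$, where the weights are positive on $V^+$ and negative on $V^-$, and $i\colon V^-\to V$ is the inclusion, then $R\Gamma_c(V^+,\mathcal K)\cong R\Gamma(V^-,i^!\mathcal K)$, compatibly with Frobenius.
\item If all weights are nonnegative, then the restriction of $\mathcal K$ to the fixed subspace is geometrically a direct sum of shifts of simple perverse sheaves.
\end{enumerate}
\end{thm}

\section{Preliminary results for arbitrary intervals}\label{arbitrary}

From now on, we fix $x<y$ and a hypercube decomposition $J=[x,z]$ of $[x,y]$. In this section, there is no restriction on $x$ and $y$. Let $G$ be the set of pairs $ab$ with $xt_{ab}\le y$, so that $E\subseteq G$. We set $\epsilon(e)=1$ if $e\in E$, and $\epsilon(e)=0$ for every other pair.

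The first assertion of the next lemma is essentially contained in \cite{BG1}.

\begin{lem}\label{closure}
\begin{enumerate}
\item If $w\in[x,y]\setminus J$, then $xt_e\le w$ for some $e\in E$.
\item If the bottom and the atoms of a hypercube in $[x,y]$ belong to $J$, then so do all its vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w'$ be minimal in $[x,w]\setminus J$. If $\ell(x,w')\ge2$, then a subinterval of length $2$ with top $w'$ violates (H1). This proves (1), and (2) follows from (H1) by induction on the rank.
\end{proof}

\begin{lem}\label{triangle}
Let $a<b<c$, with $ac\in G$. Then $ab,bc\in G$ and $\epsilon(ac)=\epsilon(ab)+\epsilon(bc)$.
\end{lem}
\begin{proof}
The six permutations obtained by permuting $a,b,c$ lie in $[x,y]$. If $ac\notin E$, then they all lie in $J$. If $ab,bc\notin E$, then they all lie in $J$ by (H1). Finally, $ab$ and $bc$ cannot both belong to $E$, since they are incomparable and span two diamonds.
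\end{proof}

\begin{lem}\label{square}
Let $a,b,c,d$ be distinct points with $ac,ad,bc,bd\in G$. Then the number of these four pairs that belong to $E$ is not $1$.
\end{lem}
\begin{proof}
If $a$ and $b$ are comparable, or $c$ and $d$ are, then Lemma~\ref{triangle} gives $\epsilon(ac)+\epsilon(bd)=\epsilon(ad)+\epsilon(bc)$, and so the number is even.

Otherwise, the four points form the pattern $2143$. Let $w$ be the permutation with pattern $4231$. Then $\delta_w$ is the indicator function of $\square_{ac}\cup\square_{ad}\cup\square_{bc}\cup\square_{bd}$, whence $w\le y$. The atoms $3142,4123,2413,2341$ of $[2143,4231]$ correspond to our four pairs. Any two cyclically consecutive atoms in this list are covered by a common coatom. If three atoms belong to $J$, then (H1) puts two coatoms covering the middle one in $J$, and then $w$ as well. Hence, the fourth atom belongs to $J$.
\end{proof}

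\begin{defn}
A \emph{matching} is a set $K$ of pairs no two of which share a point. We let $x_K=x\prod_{e\in K}t_e$, so that $\delta_{x_K}(\kappa)$ is the number of $e\in K$ with $\kappa\in\square_e$. We say that $K$ is \emph{admissible} if $x_K\le y$. We say that $K$ is \emph{critical} if it is not admissible, but all its proper subsets are.
\end{defn}

The next result is where we use (H2) at elements far from $x$.

\begin{prop}\label{critical}
A critical matching contains at most one element of $E$.
\end{prop}
\begin{proof}
Towards a contradiction, let $K$ be a critical matching with $|K\cap E|\ge2$ such that $x_K$ is minimal. Choose a cell $\kappa$ with $\delta_{x_K}(\kappa)>\delta_y(\kappa)$. Since $K$ is critical, $\kappa\in\square_e$ for every $e\in K$.

Suppose that two elements of $K\cap E$ are comparable. Then they are $ad$ and $bc$, with $a<b<c<d$. Let $K'$ be obtained from $K$ by replacing them with $ac$ and $bd$. Both new rectangles lie between $\square_{bc}$ and $\square_{ad}$, and their intersection is $\square_{bc}$. Hence, $ac,bd\in E$, the matching $K'$ still fails at $\kappa$, and its proper subsets are admissible. Since $x_{K'}<x_K$, this contradicts the choice of $K$.

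Therefore, $Y=K\cap E$ is an antichain. The element $v=x_{K\setminus Y}$ belongs to $J$ by Lemma~\ref{closure}. For $e\in Y$, we have $vt_e\le y$ since $|Y|\ge 2$, and $vt_e\notin J$ since $vt_e\ge xt_e$. The elements $vt_e$ are pairwise incomparable. By (H2), the corresponding edges span a hypercube in $[x,y]$. Its top is $x_K$, which is a contradiction.
\end{proof}

Our last general result gives some control on the tops of the hypercubes. In the free abelian group with a basis $(\be_a)$ indexed by the points of $x$, let
\[
\col_k(w)=\sum_{w^{-1}(a_2)\le k}\be_a,\qquad \row_l(w)=\sum_{w(a_1)\le l}\be_a .
\]
If $w\to w'$ and $\delta_{w'}(k,l)>\delta_w(k,l)$, then this edge changes both $\col_k$ and $\row_l$. For an antichain $Y\subseteq E$, let $Y_k$ be the set of $e\in Y$ such that the edge $\theta(Y\setminus\{e\})\to\theta(Y)$ changes $\col_k$.

\begin{lem}\label{flow}
Let $Y\subseteq E$ be an antichain. Then the following hold.
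\begin{enumerate}
\item $\col_k(\theta(Y))-\col_k(x)=\sum_{ab\in Y_k}(\be_b-\be_a)$.
\item If $Y'\subseteq Y$ and $\col_k(\theta(Y'))=\col_k(\theta(Y))$, then $Y'_k=Y_k$.
\end{enumerate}
The analogous statements hold for $\row_l$.
\end{lem}
\begin{proof}
If an edge exchanges the values $a_2<b_2$, call $\be_b-\be_a$ its root. Each edge changes $\col_k$ either by its root or not at all. In a diamond with bottom roots $\beta$ and $\beta'$, the edge opposite to the one with root $\beta$ has root $\beta+j\beta'$, for some integer $j$. This is checked in $S_2\times S_2$ and in $S_3$. The three bottom roots of a hypercube of rank $3$ are linearly independent, since otherwise its eight vertices would lie in a coset of $S_3$.

We lift the roots of the hypercube $\theta$ to $\mathbb Z^Y$, along the map sending the basis vector $ab$ to $\be_b-\be_a$. The bottom edge $e$ lifts to the basis vector $e$. To lift the edge $\theta(Y')\to\theta(Y'\cup\{e\})$, with $Y'\neq\emptyset$, choose $e'\in Y'$ and apply the rule $\beta+j\beta'$ in the diamond with bottom $\theta(Y'\setminus\{e'\})$ and directions $e,e'$. Two choices $e',e''$ give the same result. Indeed, by induction, both results are combinations of the lifts of the three edges with directions $e,e',e''$ at $\theta(Y'\setminus\{e',e''\})$; they have the same image, and the three roots are independent. By construction, the lift is supported on $Y'\cup\{e\}$ and has coefficient $1$ at $e$.

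Let $c(Y')$ be the sum of the lifts of the edges that change $\col_k$, along a path in the hypercube from $x$ to $\theta(Y')$. This does not depend on the path, since the two bottom roots of a diamond are independent. Choosing a path whose last step has direction $e$, we see that the coefficient of $e$ in $c(Y')$ is $1$ if $e\in Y'_k$, and $0$ otherwise. This proves (1).

An edge that changes $\col_k$ increases the sum of the first $k$ values. So, under the hypothesis of (2), no edge on a path from $\theta(Y')$ to $\theta(Y)$ changes $\col_k$, and $c(Y')=c(Y)$. For $\row_l$, exchange the roles of positions and values.
\end{proof}

\section{Coordinates on the slice}\label{coordinates}

The cell $N$ is the affine space of matrices $g=(g_{ab})$, indexed by the points of $x$, with $g_{aa}=1$ and $g_{ab}=0$ unless $a\le b$. Here $F_k$ is spanned by the rows $a$ with $a_1\le k$, and the column $b$ corresponds to the standard basis vector of index $b_2$.

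For a set $U$ of points, let $\pi_U$ be the diagonal projection onto $U$, and set
\[
m^U=(g-1)\bigl(1+\pi_U(g-1)\bigr)^{-1}.
\]
The entries $m^U_{ab}$, for $a<b$, are again coordinates on $N$. The diagonal torus acts on $m^U_{ab}$ and on $g_{ab}$ by the same character. A direct computation gives
\begin{equation}\label{change}
m^{U'}=m^U\bigl(1+(\pi_{U'}-\pi_U)m^U\bigr)^{-1}.
\end{equation}
Thus, $m^{U'}_{ab}$ is a signed sum of products of entries of $m^U$ along the chains from $a$ to $b$ whose interior points lie in the symmetric difference of $U$ and $U'$. In particular,
\begin{equation}\label{onepoint}
m^{U\cup\{c\}}_{ab}=m^U_{ab}-m^U_{ac}m^U_{cb}\qquad\text{for }c\notin U.
\end{equation}
We denote by $m^U[\kappa]$ the submatrix with rows $\SW(\kappa)$ and columns $\NE(\kappa)$.

\begin{lem}\label{rank}
Suppose $\NW(\kappa)\subseteq U$ and $\SE(\kappa)\cap U=\emptyset$. Then $m^U[\kappa]$ has rank $\delta_w(\kappa)$ at every element of $\Omega_w\cap N$.
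\end{lem}
\begin{proof}
Let $\kappa=(k,l)$. The submatrix of $g$ with rows $\SW(\kappa)\cup\NW(\kappa)$ and columns $\NW(\kappa)\cup\NE(\kappa)$ has rank $k-r_w(\kappa)$. Its block indexed by $\NW(\kappa)$ is unitriangular, and the Schur complement is $m^{\NW(\kappa)}[\kappa]$. This proves the assertion for $U=\NW(\kappa)$. By \eqref{onepoint}, adding to $U$ a point of $\SW(\kappa)$ or of $\NE(\kappa)$ performs invertible row or column operations on $m^U[\kappa]$.
\end{proof}

For the rest of the paper, we assume that $x$ avoids $123$ or $y$ avoids $3412$. Let $U$ be the union of the sets $\NW(\kappa)$ over the coessential cells $\kappa$ of $y$, and write $m=m^U$.
\begin{itemize}
\item If $x$ avoids $123$, then no chain has interior points. Hence, $m^{U'}=g-1$ for all $U'$, and Lemma~\ref{rank} applies to $m[\kappa]$ for every cell $\kappa$.
\item If $y$ avoids $3412$, then $U\cap\SE(\kappa)=\emptyset$ for every coessential $\kappa$, by Proposition~\ref{fulton}. Hence, Lemma~\ref{rank} applies to $m[\kappa]$ for every coessential $\kappa$. This description of the slice is a form of a result of Li and Yong \cite{LY}.
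\end{itemize}
In both cases, $X$ is defined as a set by the conditions
\begin{equation}\label{equations}
\operatorname{rank}m[\kappa]\le\delta_y(\kappa)\qquad\text{for $\kappa$ coessential}.
\end{equation}
If $e\notin G$, then $\square_e$ contains a coessential cell where $\delta_y$ vanishes, and so $m_e=0$ on $X$. We may thus regard $X$ as a subvariety of the vector space $V$ with coordinates $(m_e)_{e\in G}$. We write $V=V_E\oplus V_J$, where the summands have coordinates indexed by $E$ and by $G\setminus E$, respectively.

\begin{prop}\label{fixed}
We have $X\cap V_J=X_z$ as sets.
\end{prop}
\begin{proof}
For a cell $h$, let $U_h=(U\cup\NW(h))\setminus\SE(h)$, so that Lemma~\ref{rank} applies to $m^{U_h}[h]$.

We first show that $m^{U'}_e$ vanishes on $X_z$ for all $e=ab\in E$ and all $U'$, by induction on $|\square_e|$. Choose $h\in\square_e$ with $\delta_z(h)=0$. Then the assertion holds for $U'=U_h$. If $a<c<b$, then $ac$ or $cb$ belongs to $E$ by Lemma~\ref{triangle}. So, by \eqref{onepoint} and the induction hypothesis, the restriction of $m^{U'}_e$ to $X_z$ does not depend on $U'$. Hence, $X_z\subseteq V_J$.

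Conversely, let $g\in X\cap V_J$ lie in $\Omega_w$, and suppose $w\notin J$. By Lemma~\ref{closure}, there is a cell $h$ with $\delta_z(h)=0<\delta_w(h)$. Then $m^{U_h}[h]\ne0$ at $g$. By \eqref{change}, there is a chain $c^0<c^1<\dots<c^s$, with $c^0\in\SW(h)$ and $c^s\in\NE(h)$, whose consecutive pairs lie in $G\setminus E$ and whose interior points lie in
\[
(\NW(h)\setminus U)\cup(\SE(h)\cap U).
\]
If $s=1$, then $\delta_z(h)\ge1$, which is a contradiction. So $s\ge2$; in particular, $x$ contains $123$, and $y$ avoids $3412$. The points of $\NW(h)$ are incomparable with those of $\SE(h)$. Thus, all the interior points lie in the same one of the two sets above.

Suppose that they lie in $\NW(h)\setminus U$. Let $u$ be obtained from $x$ by rearranging the chain into the pattern $23\cdots(s+1)1$. Then $\delta_u(\kappa)=1$ if $c^0\in\SW(\kappa)$, $c^s\in\NE(\kappa)$, and no $c^i$ lies in $\SE(\kappa)$; otherwise, $\delta_u(\kappa)=0$. In particular, $\delta_u(h)=1$.

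Let $\kappa$ be coessential, with $\delta_u(\kappa)=1$. No interior point lies in $\NW(\kappa)$, since $\NW(\kappa)\subseteq U$. Hence, $\kappa\in\square_{c^ic^{i+1}}$ for some $i$, and $\delta_y(\kappa)\ge1$. It follows that $u\le y$. The pattern of $u$ is a Coxeter element of $S_{s+1}$, so $u$ is the top of a hypercube spanned by the pairs $c^ic^{i+1}$. By Lemma~\ref{closure}, we get $u\le z$, which contradicts $\delta_z(h)=0$.

If the interior points lie in $\SE(h)\cap U$, then we use the pattern $(s+1)12\cdots s$ and the fact that $U\cap\SE(\kappa)=\emptyset$ for $\kappa$ coessential.
\end{proof}

Let $\lambda$ be the action of $\mathbb G_m$ on $V$ with weight $1$ on $V_E$ and weight $0$ on $V_J$. In the next two sections, we prove the following properties.
\begin{enumerate}
\item[(P1)] The variety $X$ is stable under $\lambda$.
\item[(P2)] Let $g\in V_E$ have support $Y\subseteq E$. Then $g\in\Omega_w$ for some $w\le y$ with $P_{w,y}=P_{\theta(Y),y}$.
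\end{enumerate}

\section{The case where $x$ avoids $123$}\label{case1}

Throughout this section, $x$ avoids $123$. Let $\mathfrak a$ be the ideal of $\overline{\mathbb F}_p[N]$ generated by the minors of size $\delta_y(\kappa)+1$ of $m[\kappa]$, for all cells $\kappa$. Its zero set is $X$.

Consider a square submatrix $M$ of size $s$ of some $m[\kappa]$. Its row points form an antichain, and so do its column points. We number the rows $1,\dots,s$ from left to right, and the columns $1,\dots,s$ from right to left. We write $(i,j)$ for the pair in row $i$ and column $j$, and identify $\pi\in S_s$ with the matching $\{(i,\pi(i))\}$.

For a cell $\kappa'$, the \emph{block} of $\kappa'$ is the set of entries $e$ of $M$ with $\kappa'\in\square_e$. Comparing $\kappa'$ with $\kappa$, we see that each block has one of the following forms:
\begin{itemize}
\item a union of rows, or a union of columns;
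\item an upper right corner $\{1,\dots,u\}\times\{u'+1,\dots,s\}$;
\item a lower left corner $\{u+1,\dots,s\}\times\{1,\dots,u'\}$.
\end{itemize}
Let $n_\pi(\kappa')$ be the number of elements of $\pi$ in the block of $\kappa'$. By the list above, $n_\pi(\kappa')$ is weakly increasing in $\pi$ for the Bruhat order of $S_s$.

\begin{lem}\label{laplace}
The determinant of $M$ lies in the ideal generated by the minors of size $n_{\mathrm{id}}(\kappa')$ of $m[\kappa']$. In particular, if $\det M\notin\mathfrak a$, then the diagonal of $M$ is admissible.
\end{lem}
\begin{proof}
If the block has $f$ rows and $f'$ columns, then $n_{\mathrm{id}}(\kappa')=\max(0,f+f'-s)$. Expand $\det M$ along these $f$ rows. Each minor that occurs uses at least $f+f'-s$ columns of the block, and we expand it along that many of them.
\end{proof}

\begin{prop}\label{P1a}
Property \textnormal{(P1)} holds.
\end{prop}
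\begin{proof}
Let $\xi=\sum_{e\in E}m_e\,\partial/\partial m_e$. The generators of $\mathfrak a$ have degree less than $p$. So, if $\xi\mathfrak a\subseteq\mathfrak a$, then their homogeneous components with respect to the weights $\epsilon$ lie in $\mathfrak a$, and (P1) follows.

Let $F=\det M$ be a generator, where $M$ is a submatrix of $m[\kappa]$ of size $s=\delta_y(\kappa)+1$. We prove $\xi F\in\mathfrak a$ by induction on $s$. The case $s=1$ is clear. We may thus suppose that $s\ge2$ and that $F$ is not in the ideal generated by the generators of smaller size.

Call $\pi\in S_s$ \emph{good} if $n_\pi(\kappa')\le\delta_y(\kappa')$ for every cell $\kappa'$ with $\delta_y(\kappa')<s-1$. The good permutations form a lower order ideal, which contains the identity by Lemma~\ref{laplace}. A good permutation is a critical matching, since it fails at $\kappa$ and its proper subsets have at most $s-1$ elements. So its pairs lie in $G$, and at most one of them lies in $E$ by Proposition~\ref{critical}. By Lemma~\ref{square}, two good permutations that differ by a transposition contain the same number of elements of $E$. Hence, all good permutations contain the same number $d$ of elements of $E$.

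Let $C_{ij}$ be the cofactor of the entry $m_{ij}$ of $M$. Call $(i,j)$ \emph{relevant} if $m_{ij}C_{ij}\notin\mathfrak a$. Let $\pi_{ij}$ be the permutation consisting of $(i,j)$ and the diagonal of the complementary submatrix.

We claim that $\pi_{ij}$ is good whenever $(i,j)$ is relevant. This is clear for $i=j$, and by symmetry we may suppose $i<j$. Then $\pi_{ij}$ consists of $(i,j)$, the pairs $(u+1,u)$ for $i\le u<j$, and the remaining diagonal pairs. Since $m_{ij}\notin\mathfrak a$, we have $(i,j)\in G$. Since $C_{ij}\notin\mathfrak a$, the matching $\pi_{ij}\setminus\{(i,j)\}$ is admissible by Lemma~\ref{laplace}. So we need only consider the blocks that contain $(i,j)$.
\begin{itemize}
\item An upper right corner with $u\le u'$ contains no other element of $\pi_{ij}$, and the required inequality holds because $(i,j)\in G$.
\item An upper right corner with $u>u'$ contains $u-u'$ elements of $\pi_{ij}$, since the first $u'$ columns are matched to rows among the first $u$.
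\item A lower left corner containing $(i,j)$ has $u<i<j\le u'$, and so it contains $u'-u$ elements of $\pi_{ij}$.
\end{itemize}
In the last two cases, and also for unions of rows or of columns, we have $n_{\pi_{ij}}=n_{\mathrm{id}}$. The claim is proved.

Choose integers $\alpha_1,\dots,\alpha_s,\beta_1,\dots,\beta_s$ such that $\epsilon(i,j)=\alpha_i+\beta_j$ whenever $i=j$ or $i=j+1$. This is possible because these entries form a path in the complete bipartite graph on the rows and the columns. Note that $\sum_i(\alpha_i+\beta_i)=d$. Consequently, if the equality $\epsilon(i,j)=\alpha_i+\beta_j$ holds for all but one of the elements of a good permutation, then it holds for all of them.

Applied to $\pi_{ij}$, this gives the equality for every relevant $(i,j)$ with $i<j$. Now let $(i,j)$ be relevant, with $i>j$. For $j\le u<i$, the transposition $(u\ \ u+1)$ lies below $\pi_{ij}$ and is therefore good. So the equality holds for $(u,u+1)$, and then for $(i,j)$ by considering $\pi_{ij}$. We conclude that, modulo $\mathfrak a$,
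\[
\xi F=\sum_{i,j}\epsilon(i,j)\,m_{ij}C_{ij}\equiv\sum_{i,j}(\alpha_i+\beta_j)\,m_{ij}C_{ij}=dF\equiv0. \qedhere
\]
\end{proof}

\begin{prop}\label{P2a}
If $g\in V_E$ has support $Y$, then $g\in\Omega_{\theta(Y)}$. In particular, \textnormal{(P2)} holds.
\end{prop}
\begin{proof}
Since $x$ avoids $123$, the set $E$ is an antichain. Fix a cell $\kappa=(k,l)$, and let $\mu$ be the largest size of a matching $K\subseteq Y$ contained in $m[\kappa]$. By Lemma~\ref{rank}, it is enough to show that both $\delta_{\theta(Y)}(\kappa)$ and the rank of $m[\kappa]$ at $g$ are equal to $\mu$.

Clearly, $\delta_{\theta(Y)}(\kappa)\ge\mu$, since $\theta(Y)\ge\theta(K)=x_K$. Let $Y'\subseteq Y$ be minimal with $\delta_{\theta(Y')}(\kappa)=\delta_{\theta(Y)}(\kappa)$. Then $Y'_k=Y'$. By Lemma~\ref{flow}, all the coefficients of $\sum_{ab\in Y'}(\be_b-\be_a)$ lie in $\{0,1,-1\}$. No point is the lower end of one pair and the upper end of another, so $Y'$ is a matching. Hence, $\theta(Y')=x_{Y'}$ and $\delta_{\theta(Y)}(\kappa)\le\mu$.

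For the rank, it suffices to show that each minor of $m[\kappa]$ restricts to zero or to a single monomial on $V_E$. Let $K,K'\subseteq E$ be two matchings in $m[\kappa]$ with the same rows and the same columns, and set $W=K\cup K'$. The permutation $\theta(W)$ moves only the points of $K$, and $\delta_{\theta(W)}(\kappa)\ge|K|$. Hence, it places the values of the column points in the positions of the row points. So $\theta(W)$, $\theta(K)$, and $\theta(K')$ have the same $\col_k$. By Lemma~\ref{flow}, we get $K=K_k=W_k=K'_k=K'$.
\end{proof}

\section{The case where $y$ avoids $3412$}\label{case2}

Throughout this section, $y$ avoids $3412$. The following consequence of the description of the slice is well known; it also follows from Lascoux's formula \cite{L}.

\begin{lem}\label{lascoux}
For $w\le y$, the polynomial $P_{w,y}$ depends only on the numbers $r_w(\kappa)$, for $\kappa$ coessential.
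\end{lem}
\begin{proof}
Apply \eqref{equations} with $w$ in place of $x$. Along the chain of coessential cells $\kappa=(k,l)$, the row sets of the matrices $m[\kappa]$ increase and the column sets decrease. Their sizes are $r_w(\kappa)$ and $n-k-l+r_w(\kappa)$, and the bounds on the ranks are $r_w(\kappa)-r_y(\kappa)$. So these numbers determine the slice at $w$, with its origin, up to a product with an affine space.
\end{proof}

\begin{lem}\label{line}
Let $\kappa$ be coessential. Then the elements of $E$ in $m[\kappa]$ all lie in one row, or all lie in one column.
\end{lem}
\begin{proof}
Otherwise, two of them, $e$ and $e'$, form a matching. This matching is not critical by Proposition~\ref{critical}, so it is admissible. Extend it to a maximal admissible matching $K$ contained in $m[\kappa]$. Note that $|K|\le\delta_y(\kappa)$.

Call a coessential cell $\kappa'$ \emph{full} if $\delta_{x_K}(\kappa')=\delta_y(\kappa')$. For $\kappa'<\kappa$, an entry $ac$ of $m[\kappa]$ satisfies $\kappa'\in\square_{ac}$ if and only if $a\in\SW(\kappa')$. Suppose that there are full cells below $\kappa$, and let $\kappa'$ be the largest. The number of points of $\SW(\kappa)\setminus\SW(\kappa')$ not used by $K$ is
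\[
r_x(\kappa)-r_x(\kappa')-|K|+\delta_y(\kappa')\ \ge\ r_y(\kappa)-r_y(\kappa').
\]
Writing $\kappa=(k,l)$, at least one of the points $(k,y(k))$ and $(y^{-1}(l),l)$ of $y$ is counted by $r_y(\kappa)$ and not by $r_y(\kappa')$. So this number is positive. If no cell below $\kappa$ is full, then $\SW(\kappa)$ has at least $r_y(\kappa)>0$ unused points. In either case, there is an unused $a\in\SW(\kappa)$ that lies in $\SW(\kappa')$ for no full $\kappa'<\kappa$.

Symmetrically, there is an unused $c\in\NE(\kappa)$ that lies in $\NE(\kappa')$ for no full $\kappa'>\kappa$. Since the coessential cells form a chain, the matching $K\cup\{ac\}$ satisfies the bounds at all of them except possibly $\kappa$. By the maximality of $K$, it fails at $\kappa$, and so it is critical. As it contains $e$ and $e'$, this contradicts Proposition~\ref{critical}.
\end{proof}

\begin{prop}\label{P1b}
Property \textnormal{(P1)} holds.
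\end{prop}
\begin{proof}
Let $\kappa$ be coessential, with $\delta_y(\kappa)\ge1$. An entry $ac$ of $m[\kappa]$ lies outside $G$ if and only if there is a coessential cell $h$ with $\delta_y(h)=0$ such that either $h<\kappa$ and $a\in\SW(h)$, or $h>\kappa$ and $c\in\NE(h)$. Hence, the entries lying in $G$ form a submatrix $M$. The equations that $\kappa$ imposes on $V$ are minors of $M$ of size at least $2$, so we may suppose that $M$ has at least two rows and two columns. By Lemmas~\ref{line} and~\ref{square}, the set of entries of $M$ lying in $E$ is empty, or an entire row, or an entire column. Thus, $\lambda$ preserves the rank of $M$.
\end{proof}

\begin{prop}\label{P2b}
Property \textnormal{(P2)} holds.
\end{prop}
\begin{proof}
Let $g\in V_E$ have support $Y$, and let $\kappa=(k,l)$ be coessential. By Lemma~\ref{line}, the rank of $m[\kappa]$ at $g$ is $1$ if $\kappa\in\square_e$ for some $e\in Y$, and $0$ otherwise. By Lemmas~\ref{rank} and~\ref{lascoux}, it is enough to show that $\delta_{\theta(Y)}(\kappa)$ has the same value. Neither number changes if we replace $Y$ by its set of maximal elements, so we may suppose that $Y$ is an antichain.

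The inequality $\delta_{\theta(Y)}(\kappa)\ge\operatorname{rank}m[\kappa]$ is clear. For the converse, we may suppose that no proper subset $Y'$ satisfies $\delta_{\theta(Y')}(\kappa)=\delta_{\theta(Y)}(\kappa)$. We show that $Y$ is then a matching contained in $m[\kappa]$. Since such a matching has at most one element by Lemma~\ref{line}, this will complete the proof.

Set $w=\theta(Y)$. By Lemma~\ref{flow},
\[
\sum_{ab\in Y}(\be_b-\be_a)=\col_k(w)-\col_k(x)=\row_l(w)-\row_l(x).
\]
Call a point a \emph{source} if its coefficient is $-1$, and a \emph{sink} if it is $1$. A source $a$ lies in $\SW(\kappa)$ and satisfies $w(a_1)>l$ and $w^{-1}(a_2)>k$. A sink lies in $\NE(\kappa)$. As a directed graph, $Y$ is an edge-disjoint union of paths from distinct sources to distinct sinks.

Let $h=(h_1,h_2)\le\kappa$ be a cell with $\delta_y(h)=0$. We claim that the number $s$ of sources in $\SW(h)$ is zero. No pair enters $\SW(h)$ from outside, and no pair in $G$ goes from $\SW(h)$ to $\NE(h)$. Hence, $s=s'+s''$, where $s'$ and $s''$ count the pairs of $Y$ going from $\SW(h)$ to $\NW(h)$ and to $\SE(h)$, respectively.

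By Lemma~\ref{flow}, there is $Y'\subseteq Y$ with
\[
\row_{h_2}(w)-\row_{h_2}(x)=\sum_{ab\in Y'}(\be_b-\be_a).
\]
In this vector, each of our $s$ sources has coefficient $-1$, and no point of $\SW(h)$ has a positive coefficient. So at least $s$ pairs of $Y'$ leave $\SW(h)$. The coefficients of the points $a$ with $a_1\le h_1$ add up to $r_w(h)-r_x(h)=0$. Thus, no pair $ab\in Y'$ has $a_1\le h_1<b_1$, and the pairs of $Y'$ leaving $\SW(h)$ end in $\NW(h)$. This gives $s'\ge s$. Using $\col_{h_1}$, we get $s''\ge s$ in the same way. Hence, $s=0$, and the claim is proved. Symmetrically, no sink lies in $\NE(h)$ if $h\ge\kappa$ and $\delta_y(h)=0$.

Now consider one of the paths, from a source $a$ to a sink $c$. Every coessential cell is comparable with $\kappa$. So, by the claim, $\square_{ac}$ contains no coessential cell where $\delta_y$ vanishes, i.e., $ac\in G$. By Lemma~\ref{triangle}, the length of the path is $\epsilon(ac)\le1$. Therefore, $Y$ is a matching contained in $m[\kappa]$.
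\end{proof}

\section{Main results}\label{main}

In this section, we combine the previous results to obtain the conjectured formula and the conjectured positivity.

\begin{thm}\label{theorem}
Let $x<y$ in $S_n$, and suppose that $x$ avoids $123$ or $y$ avoids $3412$. Then, for every hypercube decomposition $J$ of $[x,y]$, we have
\[
\partial P_{x,y}=I_{x,y,J}+Q_{x,y,J}.
\]
\end{thm}
\begin{proof}
Properties (P1) and (P2) hold by Propositions~\ref{P1a},~\ref{P2a},~\ref{P1b}, and~\ref{P2b}. The diagonal torus preserves $X$ and has a one-parameter subgroup $\rho$ acting on $m_{ab}$ with weight $b_2-a_2$, which lies strictly between $0$ and $n$. By (P1), the action $n\lambda-\rho$ preserves $X$. Its weights are positive on $V_E$ and negative on $V_J$.

Let $\ell=\ell(x,y)$. The Verdier dual of $\mathcal K$ is $\mathcal K[2\ell](\ell)$. So Theorem~\ref{braden}, (1), shows that $R\Gamma_c(V_E,\mathcal K)$ is dual to $R\Gamma_c(V_J,\mathcal K)[2\ell](\ell)$.

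We compute traces of Frobenius by the Grothendieck trace formula. For $q$ a power of $p$, there are $(q-1)^{|Y|}$ elements of $V_E(\mathbb F_q)$ with support $Y$. By (P2), the trace on $R\Gamma_c(V_E,\mathcal K)$ is therefore $H(q)$. By Proposition~\ref{fixed}, the trace on $R\Gamma_c(V_J,\mathcal K)$ is $L(q)$. Since this holds for all powers of $p$, the trace on the dual of $R\Gamma_c(V_J,\mathcal K)[2\ell](\ell)$ is $q^{\ell}L(q^{-1})$. Hence, $H=q^\ell\overline L$, and we conclude by Lemma~\ref{reform}.
\end{proof}

\begin{thm}\label{positivity}
Under the hypotheses of Theorem~\ref{theorem}, the polynomials $\gamma_v$ have nonnegative coefficients.
\end{thm}
\begin{proof}
Apply Theorem~\ref{braden}, (2), to $\lambda$. By Proposition~\ref{fixed}, the restriction of $\mathcal K$ to $X_z$ is a direct sum of shifts of simple perverse sheaves. Its cohomology sheaves are constant on each $\Omega_w\cap N$, and so the same is true of every summand. Hence, each summand is a shift of the intersection cohomology complex of $X_v$, for some $v\in J$. Comparing the Poincar\'e polynomials of the stalks on $\Omega_w\cap N$, for $x<w\le z$, we see that $\gamma_v$ is the graded multiplicity of that complex.
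\end{proof}

\begin{remark}\label{example}
The action $\lambda$ does not in general come from the diagonal torus. Let $x=2143$, $y=4321$, and
\[
J=[2143,3412]=\{2143,3142,2413,3412\}.
\]
This is a coset of the subgroup generated by $(1,4)$ and $(2,3)$, so (H1) holds. At each of its elements, exactly two edges leave $J$, and their transpositions are disjoint, so (H2) holds.

Name the points $a,b,c,d$ from left to right. Then $E=\{ac,bd\}$ and $G\setminus E=\{ad,bc\}$. The monomials $m_{ac}m_{bd}$ and $m_{ad}m_{bc}$ have the same weight for the diagonal torus. Hence, no one-parameter subgroup has positive weights on $V_E$ and fixes $V_J$. Moreover, $\lambda$ moves the Schubert divisor $m_{ac}m_{bd}=m_{ad}m_{bc}$.
\end{remark}

\begin{remark}
The decomposition $[132546,612345]$ of $[132546,651234]$ is the smallest one for which the recursion for $\widetilde R$-polynomials studied in \cite{BG1} gives a strict inequality. Since $651234$ avoids $3412$, the intervals covered by Theorem~\ref{theorem} include ones where that recursion fails.
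\end{remark}

\begin{remark}
The avoidance hypotheses allow a single system of coordinates to express all the coessential conditions as rank conditions on matrices of variables. In general, different cells require different sets $U$, and the equations involve the chains in \eqref{change}. The results of Section~\ref{arbitrary} remain valid in that situation, but we have not proved the analogue of (P1).
\end{remark}

\end{document}
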